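# The optimal stable range for the homotopy groups of moduli spaces of Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Riemann surface of genus $g\ge2$. For coprime rank $n\geq 3$ and degree $d$, we show that the moduli space of Higgs bundles has the homotopy groups of the classifying space of the reduced gauge group through degree $4g(n-1)-2n-2$, and not in the next degree. In rank two the optimal bound is $4g-4$. This answers a question of Bradlow, García-Prada and Gothen. We also describe the first unstable homotopy group, and we treat the stable locus when $n$ and $d$ are not coprime.

## 1. Introduction

Fix $n\ge2$ and $d\in\mathbb Z$. Let $\mathcal M^s=\mathcal M^s(n,d)$ be the moduli space of stable Higgs bundles of rank $n$ and degree $d$ on $X$. By non-abelian Hodge theory, it is homeomorphic to the space of conjugacy classes of irreducible tuples in $\mathrm{GL}(n,\mathbb C)^{2g}$ with $\prod[A_i,B_i]=e^{2\pi id/n}$. If $\gcd(n,d)=1$, it is the whole moduli space $\mathcal M(n,d)$.

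Let $\mathcal G$ be the unitary gauge group and $\bar{\mathcal G}=\mathcal G/\mathrm U(1)$. The stable Higgs structures on a fixed smooth bundle form a principal bundle over $\mathcal M^s$ with group $\mathcal G^{\mathbb C}/\mathbb C^*\simeq\bar{\mathcal G}$. Let
$$\theta:\mathcal M^s\longrightarrow B\bar{\mathcal G}$$
be its classifying map.

### Previous results

The following results all assume $\gcd(n,d)=1$.

* Bradlow, García-Prada and Gothen [BGG, Theorem 4.4], building on Daskalopoulos–Uhlenbeck [DU], computed $\pi_1$ and $\pi_2$ for $g\ge3$. They proved $\pi_i(\mathcal M(n,d))\cong\pi_{i-1}(\mathcal G)$ for $2<i\le2(g-1)(n-1)-2$.
* For $n=2$, Hausel [H1, Theorem 7.5.7] obtained the range $i\le4g-8$. Remark 4.6 of [BGG] asks for a generalization to higher rank. Zúñiga-Rojas [Z] studied stabilization in ranks two and three as the order of a pole of the Higgs field grows.
* Shen and Zhang [SZ, §1.4] showed that the higher homotopy groups do not depend on $d$. Using the formula of Schiffmann and Mellit [S, Me], they also showed [SZ, §0.4] that for $n\ge3$ the rational tautological classes satisfy no relation below degree $4g(n-1)-2n$, and exactly one in that degree.
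* Markman [Ma] found generators for the integral cohomology, and Groechenig and Shen [GS] proved that it is torsion-free.

Cohomology with constant coefficients does not by itself control the homotopy groups, because $\pi_1=\mathbb Z^{2g}$ acts non-trivially on the cohomology of the universal cover.

### The result

Put
$$c=\begin{cases}4g(n-1)-2n& n\ge3,\ n\nmid d,\\ 4g-2& n=2,\ d\text{ odd},\\ 4(g-1)(n-1)-2& n\mid d.\end{cases}$$

**Main Theorem.** *Let $g,n\ge2$ and $d\in\mathbb Z$. Exclude only the cases in which $g=2$, $n\le4$ and $\gcd(n,d)=2$ all hold.*

**(a)** *The map $\theta$ is $(c-1)$-connected. In particular*
$$\pi_1(\mathcal M^s)\cong\mathbb Z^{2g},\qquad \pi_2(\mathcal M^s)\cong\mathbb Z\oplus\mathbb Z/\gcd(n,d),$$
$$\pi_i(\mathcal M^s)\cong\pi_{i-1}(\mathcal G)\quad\text{for }3\le i\le c-2 .$$

**(b)** *If $n\ge3$ or $d$ is odd, then $\theta$ is not $c$-connected. If $n\nmid d$, then $\pi_{c-1}(\mathcal M^s)$ is infinite, whereas $\pi_{c-2}(\mathcal G)$ is finite.*

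**(c)** *If $n\ge3$, $n\nmid d$ and $(n,g)\ne(4,2)$, there is an exact sequence*
$$0\to\mathbb Z\to\pi_{c-1}(\mathcal M^s)\to\pi_{c-2}(\mathcal G)\to0 .$$
*If $n=2$ and $d$ is odd, then $\pi_{4g-3}(\mathcal M^s)$ has rank $\binom{2g}2+(2^{2g}-1)(2g-2)$.*

For coprime $n\ge3$ and $d$, the range grows from $2(g-1)(n-1)-2$ to $4(g-1)(n-1)+2n-6$. In rank two it grows from $4g-8$ to $4g-4$. Both new ranges are optimal.

The theorem also removes the coprimality hypothesis. For $d=0$ it concerns the irreducible representations of $\pi_1X$. We do not claim optimality when $n=2$ and $d$ is even, and we do not treat the groups $\mathrm U(p,q)$ also considered in [BGG].

### Method

Following Atiyah–Bott [AB] and [DU], we remove the unstable strata from the stack of all objects. For Higgs bundles this stack is singular. Daskalopoulos, Weitsman, Wentworth and Wilkin [DWWW] dealt with the singularities in rank two by Morse theory. We use Braden's hyperbolic localization, which works in every rank and with local coefficients.

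One application shows that no stratum contributes below degree $4(g-1)(n-1)$. Two further applications, in ranks $n-1$ and $n-2$, give the exact bound. The result of [SZ] is used only for part (b) when $(n,g)=(4,2)$ and $d$ is odd.

## 2. Conventions and tools

Write $K$ for the canonical bundle and $\kappa=2g-2$. Let $\mathcal H=\mathcal H_{n,d}$ be the stack of all Higgs bundles, with stable and semistable loci $\mathcal H^s\subset\mathcal H^{ss}$. Scaling the Higgs field retracts $\mathcal H$ onto the stack $\mathrm{Bun}_{n,d}$ of vector bundles, which has the homotopy type of $B\mathcal G$ [AB]. The determinant identifies $\pi_1\mathcal H$ with
$$\Gamma=\pi_1\mathrm{Pic}^d(X)\cong\mathbb Z^{2g}.$$

For Higgs bundles $E,F$, the group $\mathrm{Ext}^i(E,F)$ is the hypercohomology of $\mathcal Hom(E,F)\to\mathcal Hom(E,F)\otimes K$. We write $\mathrm{Hom}=\mathrm{Ext}^0$ and use lower case for dimensions. As a Higgs bundle, $\mathcal O$ has zero Higgs field. Riemann–Roch and Serre duality give
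$$\hom(E,F)-\mathrm{ext}^1(E,F)+\mathrm{ext}^2(E,F)=-\kappa\operatorname{rk}E\operatorname{rk}F,\qquad \mathrm{Ext}^2(E,F)=\mathrm{Hom}(F,E)^*.\tag{1}$$
Over a base of finite type, these groups are computed by a three-term complex of vector bundles, compatibly with base change.

All our stacks are increasing unions of open quotient stacks of finite type. We use the classical topology and Borel constructions, and all sheaf functors are derived. A *local system* has finite rank over $\mathbb F_\ell$, for an arbitrary prime $\ell$. Its pullbacks are denoted by the same letter. The cohomology groups on the finite type pieces are finite, so the cohomology of the union is their inverse limit.

For a representable separated map $f:Y\to S$ of finite type and a local system $\mathcal L$ on $Y$, put
$$H^i_c(Y/S)=H^i(S,f_!\mathcal L).$$
For $U\subset S$ open, $H^i_c(Y/U)$ means $H^i(U,f_!\mathcal L)$.

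A *linear space* $V\to S$ is locally the total space of the kernel of a map of vector bundles. Its fibre dimension may jump. Let $V^\times$ be the complement of its zero section. We use four standard facts.

**(C1)** A closed substack of $Y$ and its complement give a long exact sequence for $H_c^*(-/S)$. If $S\to S'$ is representable and proper, then $H^*_c(Y/S)=H^*_c(Y/S')$.

**(C2)** If the fibres of $f$ are affine spaces of dimension at least $a$, then $H^i_c(Y/S)=0$ for $i<2a$.

**(C3)** For a linear space, $H^i_c(V/S)=H^i(V,V^\times;\mathcal L)$. This is also the relative cohomology $H^i(S,V^\times;\mathcal L)$ of the map $V^\times\to S$.

**(C4)** Suppose $Y\to V^\times$ is equivariant for a $\mathbb C^*$-action on $Y$ and the scalar action on $V$. Then $H^{i+1}_c(Y/S)=H^i_c(Y/V^\times)$. If moreover the fibres of $Y\to V^\times$ are affine spaces of dimension at least $a$, then $H^i_c(Y/S)=0$ for $i\le2a$.

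Fact (C2) follows by looking at the stalks of $f_!\mathcal L$. Fact (C3) is the contraction lemma for conic sheaves [KS, §3.7]. For (C4), the direct image on $V^\times$ descends to $V^\times/\mathbb R_{>0}$, which is proper over $S$, and the fibre $\mathbb R_{>0}$ accounts for the shift.

The next lemma is the usual argument behind the Fourier–Sato transform.

**Lemma 1.** *Let $\phi:A\to B$ be a map of vector bundles of ranks $a,b$ on $S$, and let $\mathcal L$ be a local system on $S$. Then*
$$H^i_c(\ker\phi/S)\cong H_c^{i-2(a-b)}(\ker\phi^*/S).$$

*Proof.* Let $C=\{(x,y)\in A\oplus B^*:\operatorname{Re}\langle\phi x,y\rangle\ge0\}$. The fibre of $C\to A$ is all of $B^*$ when $\phi x=0$. Otherwise it is a closed half-space, which has no compactly supported cohomology. Hence $H^j_c(C/S)=H_c^{j-2b}(\ker\phi/S)$. Projecting to $B^*$ instead gives $H^j_c(C/S)=H_c^{j-2a}(\ker\phi^*/S)$. ∎

**Lemma 2.** *Let $m\ge2$, and let $V\to\mathcal H_{m,\delta}$ be the linear space with fibre $\mathrm{Hom}(\mathcal O,F)$ at $F$. Then $H^*_c(V/\mathcal H_{m,\delta})=0$ for every local system on $\mathcal H_{m,\delta}$.*

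*Proof.* By (C3) and scaling of the Higgs field, the group in question is $A_\delta^*=H^*_c(V_\delta/\mathrm{Bun}_{m,\delta})$, where $V_\delta$ has fibre $H^0(F)$. Fix $x\in X$ and use it to identify all components of $\mathrm{Pic}(X)$. The local system comes from $\mathrm{Pic}^\delta(X)$, so $A^*_\delta$ is now defined for every $\delta$.

Let $Q$ be the stack of inclusions of bundles $F'\subset F$ with $\deg F=\delta$ and $F/F'\cong\mathbb C_x$. It is the projectivization of a rank $m$ vector bundle over both $\mathrm{Bun}_{m,\delta-1}$ and $\mathrm{Bun}_{m,\delta}$. Let $Y\to Q$ have fibre $H^0(F')$. The first projection gives
$$H^i_c(Y/Q)=\bigoplus_{j=0}^{m-1}A^{i-2j}_{\delta-1}.$$

The second projection gives a proper map $\rho:Y\to V_\delta$. Its fibre at $(F,s)$ is the space of hyperplanes in $F_x$ containing $s(x)$. This is $\mathbb P^{m-2}$ if $s(x)\ne0$, and $\mathbb P^{m-1}$ otherwise.

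Powers of the hyperplane class define a map $\bigoplus_{j=0}^{m-2}\mathcal L[-2j]\to\rho_*\mathcal L$. Its cone is $\mathcal L[-2m+2]$ supported on $\{s(x)=0\}$. Twisting by $\mathcal O(-x)$ identifies this locus with $V_{\delta-m}$. So there is an exact sequence
$$\bigoplus_{j=0}^{m-2}A_\delta^{i-2j}\longrightarrow\bigoplus_{j=0}^{m-1}A_{\delta-1}^{i-2j}\longrightarrow A_{\delta-m}^{i-2m+2}.$$

Suppose inductively that $A^j_\delta=0$ for all $j<i$ and all $\delta$. Then $A^i_\delta$ surjects onto $A^i_{\delta-1}$ for every $\delta$. By (C2) and Riemann–Roch, $A^i_\delta=0$ for $\delta\gg0$. Hence $A^i_\delta=0$ for all $\delta$. ∎

## 3. Localization at a stratum

An unstable Higgs bundle has a unique presentation
$$0\to E_1\to E\to E_2\to0\tag{2}$$
with $E_1,E_2\neq 0$, $E_2$ semistable and $\mu_{\min}(E_1)>\mu(E_2)$. Here $\mu_{\min}$ is the smallest slope in the Higgs Harder–Narasimhan filtration. The *type* $\tau$ of $E$ records the ranks $n_j$ and degrees $d_j$ of the $E_j$.

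Order the types by decreasing $d_2/n_2$, and then by increasing $n_2$. Each type has finitely many predecessors. We use the following standard consequences of boundedness [N] and of the Harder–Narasimhan filtration in families (see [Ham, §2]).

* The union $\mathcal H_{\le\tau}$ of $\mathcal H^{ss}$ and the strata of type at most $\tau$ is open and of finite type.
* The stack $\mathcal S_\tau$ of sequences (2) of type $\tau$ is closed in $\mathcal H_{\le\tau}$, with complement $\mathcal H_{<\tau}$.

Let $\mathcal Z_\tau\subset\mathcal H_{n_1,d_1}\times\mathcal H_{n_2,d_2}$ be the open substack of pairs $(E_1,E_2)$ as above. Let $\mathcal E_\tau$ be the stack of *opposite* extensions
$$0\to E_2\to E_\xi\to E_1\to0,\qquad (E_1,E_2)\in\mathcal Z_\tau .$$
It has maps $p:\mathcal E_\tau\to\mathcal H$ and $q:\mathcal E_\tau\to\mathcal Z_\tau$. Since $\mathrm{Hom}(E_1,E_2)=0$, the map $q$ is a linear space with fibres $\mathrm{Ext}^1(E_1,E_2)$. By (1), these have dimension at least $\kappa n_1n_2$.

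For $f:Y\to\mathcal H$ as in §2, put
$$H^i_\tau(Y)=H^i(\mathcal H_{\le\tau},\mathcal H_{<\tau};f_!\mathcal L),\qquad H^i_\tau=H^i_\tau(\mathcal H).$$
The exact sequences of triples give the following fact.

**(C5)** Let $U$ be $\mathcal H^{ss}$ or some $\mathcal H_{\le\tau}$, and consider the types outside $U$.

* If $H^i_\tau(Y)=0$ for all of them, then $H^i(\mathcal H,U;f_!\mathcal L)=0$.
* If all but one of them, $\tau_0$, satisfy $H^j_\tau(Y)=0$ for $j\le i+1$, then $H^i(\mathcal H,U;f_!\mathcal L)\cong H^i_{\tau_0}(Y)$.

We use Braden's theorem [B] in the form proved by Richarz [R, Theorem B].

> Let $R$ be a scheme of finite type over $\mathbb C$ with a $\mathbb G_m$-action, covered by invariant affine open sets. Let $R^0\xleftarrow{q^\pm}R^\pm\xrightarrow{p^\pm}R$ be the fixed locus, attractor and repeller. For a $\mathbb G_m$-equivariant bounded constructible complex $\mathcal F$ of $\mathbb F_\ell$-sheaves,
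> $$q^-_*\,p^{-!}\mathcal F\cong q^+_!\,p^{+*}\mathcal F .$$

The statement in [R] is for étale sheaves, and Artin's comparison theorem transfers it to the classical topology.

**Proposition 3.** *$H^i_\tau(Y)\cong H^i_c(p^*Y/\mathcal Z_\tau)$, where $p^*Y=\mathcal E_\tau\times_{\mathcal H}Y$.*

*Proof.* Choose $\nu$ such that $E(\nu)$ is globally generated and has no $H^1$, for all $E\in\mathcal H_{\le\tau}$. Then $\mathcal H_{\le\tau}=[R/\mathrm{GL}(T)]$, where $R$ parametrizes Higgs bundles with an isomorphism $T\cong H^0(E(\nu))$. The scheme $R$ is affine over a smooth open subset of a Quot scheme, or open in such a scheme. By Sumihiro's theorem it has invariant affine covers for one-parameter subgroups.

Write $T=T_1\oplus T_2$ with $\dim T_j=\chi(E_j(\nu))$. Put $G_0=\mathrm{GL}(T_1)\times\mathrm{GL}(T_2)$, and let $\mathbb G_m$ scale $T_1$. The fixed points are the direct sums compatible with $T_1\oplus T_2$. Limits are the graded objects of the filtration generated by $T_1$ or by $T_2$, according to the direction [HL, Lemma 4.4.3].

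Restrict to the open part $R^0$ of the fixed locus where $(E_1,E_2)\in\mathcal Z_\tau$, and to the parts $R^\pm$ above it. Every extension of such a pair, in either order, lies in $\mathcal H_{\le\tau}$, because it degenerates to $E_1\oplus E_2$. So, for a suitable sign of the action,
$$\mathcal Z_\tau=[R^0/G_0],\qquad\mathcal S_\tau=[R^-/P^-],\qquad\mathcal E_\tau=[R^+/P^+],$$
where $P^-$ and $P^+$ are the stabilizers of $T_1$ and $T_2$.

Apply Braden's theorem to the pullback of $\mathcal F=f_!\mathcal L$ on the finite-dimensional Borel approximations of $[R/G_0]$. These are bundles with fibre $R$ over products of Grassmannians, and $\mathbb G_m$ acts fibrewise because it is central in $G_0$.

Put $u=\dim T_1\dim T_2$. The map $[R/G_0]\to\mathcal H_{\le\tau}$ is smooth of relative dimension $2u$. The maps $[R^\pm/G_0]\to[R^\pm/P^\pm]$ are affine bundles of relative dimension $u$. Let $\iota$ be the inclusion of $\mathcal S_\tau$.

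On the left side of Braden's isomorphism, the functor $p^{-!}$ therefore produces the pullback of $\iota^!\mathcal F[2u-4u]$. So that side has cohomology $H^{*-2u}(\mathcal S_\tau,\iota^!\mathcal F)=H_\tau^{*-2u}(Y)$. The right side has cohomology $H^{*-2u}(\mathcal Z_\tau,q_!p^*\mathcal F)$. The shifts agree, and base change finishes the proof. ∎

Let $V_\tau\to\mathcal Z_\tau$ be the linear space with fibres $\mathrm{Hom}(E_2,E_1)=\mathrm{Hom}(\mathcal O,E_1\otimes E_2^*)$.

**Corollary 4.** *$H^i_\tau\cong H_c^{i-2\kappa n_1n_2}(V_\tau/\mathcal Z_\tau)$, where $\mathcal L$ is pulled back to $\mathcal Z_\tau$ by the direct sum map. In particular $H^i_\tau=0$ for $i<2\kappa n_1n_2$.*

*Proof.* Since $\mathrm{Hom}(E_1,E_2)=0$, the complex computing $\mathrm{Ext}^*(E_1,E_2)$ reduces to a map of vector bundles $\phi:A\to B$ in degrees $1,2$. We have $\ker\phi=\mathcal E_\tau$. By (1), $\ker\phi^*=V_\tau$ and $\operatorname{rk}A-\operatorname{rk}B=\kappa n_1n_2$. Apply Proposition 3 and Lemma 1. ∎

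## 4. The unstable strata

Put
$$N=2\kappa+2\quad(n=2),\qquad N=2\kappa(n-1)+2(n-2)\quad(n\ge3).$$
Thus $N=c$ when $n\nmid d$.

**Theorem 5.** *Let $d$ be arbitrary and let $\mathcal L$ be a local system on $\mathcal H$.*

1. *For all $\tau$ and $i<N$ we have $H^i_\tau=0$. Hence $H^i(\mathcal H,\mathcal H^{ss};\mathcal L)=0$ for $i<N$.*
2. *If $n\ge3$, $n\nmid d$ and $(n,g)\ne(4,2)$, then*
$$\dim H^N(\mathcal H,\mathcal H^{ss};\mathcal L)\le\dim\mathcal L^\Gamma,$$
*with equality for constant $\mathcal L$.*

The proof is by induction on $n$ and occupies this section.

### Rank two

Put $\delta=d_1-d_2\ge1$. In the coordinates $(E_2,E_1\otimes E_2^*)$, the map $V_\tau^\times\to\mathcal Z_\tau$ is the product of $\mathcal H_{1,d_2}$ with $\mathrm{Sym}^\delta X\to\mathcal H_{1,\delta}$. So
$$H^i_\tau=H^{i-2\kappa}\big(\mathcal H_{1,d_2}\times(\mathcal H_{1,\delta},\mathrm{Sym}^\delta X);\mathcal L\big).\tag{3}$$

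The map $\mathrm{Sym}^\delta X\to\mathcal H_{1,\delta}\simeq\mathrm{Bun}_{1,\delta}$ is $\delta$-connected. Indeed, $\mathrm{Sym}^kX\subset\mathrm{Sym}^{k+1}X$ is a smooth ample divisor, so this inclusion is $k$-connected by the Lefschetz theorem. For large $k$, $\mathrm{Sym}^kX$ is the complement of the zero section in a vector bundle of rank $k+1-g$ over $\mathrm{Bun}_{1,k}$. Therefore
$$H^i_\tau=0\quad\text{for } i\le2\kappa+\delta.\tag{4}$$
This proves the theorem for $n=2$.

### Set-up for $n\ge3$

Put $m=n-1$ and $r=n-2$. Put $b=2r$ if $(n,g)=(4,2)$, and $b=2r+2$ otherwise. Then
$$b\le4r\le2\kappa r,\qquad\text{and}\qquad b\le2\kappa(r-1)\ \text{ if } r\ge2.\tag{5}$$
By induction and Proposition 3, every type in a rank $n'$ with $2\le n'<n$ satisfies
$$H^i_c(\mathcal E_\tau/\mathcal Z_\tau)=0\quad\text{for } i\le2\kappa(n'-1).\tag{6}$$

### Step 1: rank $r$

Fix $k\ge1$ and $e\in\mathbb Z$, and put $\Sigma=\mathrm{Sym}^kX$. Let $W\to\Sigma\times\mathcal H_{r,e}$ be the linear space whose fibre at $(D,(G,\Phi))$ is
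$$W(D,G)=\ker\big(\Phi:H^0(G|_D)\to H^0(G\otimes K|_D)\big).$$

**Lemma 6.** *For every local system $\mathcal L$ on $\Sigma\times\mathcal H_{r,e}$ and every $i<b$,*
$$H^i_c(W/\Sigma\times\mathcal H^{ss}_{r,e})\cong H^{i-2kr}(\Sigma\times\mathcal H_{r,e};\mathcal L).$$

*Proof.* First work over the whole stack $\mathcal H_{r,e}$. Scaling $\Phi$ retracts $(W,W^\times)$ onto its restriction to $\Phi=0$, where $W$ is a vector bundle of rank $kr$. So over the whole stack the formula holds in all degrees, by (C3) and the Thom isomorphism.

If $r=1$ there is nothing more to prove. Let $r\ge2$. Since $\Sigma$ is proper, we may regard $W$ as a space over $\mathcal H_{r,e}$. By (C5), it suffices to show that $H^i_\tau(W)=0$ for all $\tau$ and $i\le b$.

Use Proposition 3. Over a pair $(G_1,G_2)$ of ranks $r_1,r_2$, a point of $p^*W$ is a triple $(D,\xi,v)$ with $v\in W(D,G_\xi)$. Let $v_1\in W(D,G_1)$ be the image of $v$. Divide $p^*W$ into three pieces.

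*The piece $v=0$.* This is $\Sigma\times\mathcal E_\tau$. Its groups vanish for $i\le2\kappa(r-1)$ by (6), (C3) and the Serre spectral sequence over $\Sigma$.

*The piece $v\ne0$, $v_1=0$.* This maps to the non-zero vectors of the linear space $W(D,G_2)$. The fibres are $\mathrm{Ext}^1(G_1,G_2)$.

*The piece $v_1\ne0$.* This maps to the non-zero vectors of the linear space $W(D,G_1)$. To find a fibre, choose Čech representatives depending linearly on $\xi$, for an affine cover with one member containing $D$. On that member the extension splits as a bundle, and its Higgs field has an off-diagonal term $\beta(\xi)$ linear in $\xi$. The fibre is
$$\{(\xi,v_2)\in\mathrm{Ext}^1(G_1,G_2)\oplus H^0(G_2|_D):\ \beta(\xi)v_1+\Phi_2v_2=0\}.$$
Here we have added $kr_2$ variables to $\xi$ and imposed $kr_2$ linear equations.

In the last two cases the fibres are thus vector spaces of dimension at least $\kappa r_1r_2\ge\kappa(r-1)$. The maps are equivariant for scaling $v$. By (C4), these two pieces also contribute nothing for $i\le2\kappa(r-1)$. Now (C1) and (5) finish the proof. ∎

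### Step 2: rank $m$

Let $\delta\ge1$, and let $V\to\mathcal H_{m,\delta}$ be as in Lemma 2. Let $U\subset\mathcal H_{m,\delta}$ be either the semistable locus or the locus $\mu_{\min}>0$. Both are of the form allowed in (C5).

Call $U$ *special* if $\delta<m$ in the first case, and if $\delta=1$ in the second.

**Lemma 7.** *Let $\mathcal L$ be a local system on $\mathcal H_{m,\delta}$.*

* *If $U$ is not special, then $H^i_c(V/U)=0$ for $i<b$.*
* *If $U$ is special, then $H^i_c(V/U)=0$ for $i<2r$. If in addition $b=2r+2$, then $H^{2r}_c(V/U)\cong\mathcal L^\Gamma$.*

*Proof.* Write $f:V\to\mathcal H_{m,\delta}$. Lemma 2 gives
$$H^i_c(V/U)=H^{i+1}(\mathcal H_{m,\delta},U;f_!\mathcal L).\tag{7}$$
We compute $H^{i+1}_\tau(V)$ for $i<b$ by Proposition 3.

Over a pair $(F_1,F_2)$ of ranks $m_1,m_2$, a point of $p^*V$ is $(\xi,s)$ with $s\in\mathrm{Hom}(\mathcal O,F_\xi)$. Let $s_1$ be the image of $s$ in the linear space $V_1=\mathrm{Hom}(\mathcal O,F_1)$.

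The piece $s=0$ contributes nothing in degrees at most $2\kappa r$, by (6). The same holds for the piece $s\ne0$, $s_1=0$, by (C4), since $m_1m_2\ge r$. Let $Y$ be the open piece $s_1\ne0$. By (5), (C1) and (C4),
$$H^{i+1}_\tau(V)\cong H^i_c(Y/V_1^\times)\qquad(i<b).\tag{8}$$

*Case $m_1\ge2$.* Here $r\ge2$. The fibre of $Y$ over $s_1$ is a $\mathrm{Hom}(\mathcal O,F_2)$-torsor over the kernel of
$$s_1^*:\mathrm{Ext}^1(F_1,F_2)\to\mathrm{Ext}^1(\mathcal O,F_2).$$
By (1), it is an affine space of dimension at least
$$\mathrm{ext}^1(F_1,F_2)-\mathrm{ext}^1(\mathcal O,F_2)+\hom(\mathcal O,F_2)=\kappa(m_1-1)m_2+\hom(F_2,F_1)-\hom(F_2,\mathcal O).$$
Since $s_1$ is injective as a map of sheaves, $\hom(F_2,\mathcal O)\le\hom(F_2,F_1)$. Also $(m_1-1)m_2\ge r-1$. So (8) vanishes by (C2) and (5).

*Case $m_1=1$.* Put $k=\deg F_1$. Then $k>\delta/m>0$. The existence of $s_1\neq 0$ forces $F_1=\mathcal O(D)$ with zero Higgs field, where $D$ is the divisor of $s_1$. So $V_1^\times=\mathrm{Sym}^kX\times\mathcal H^{ss}_{r,\delta-k}$.

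We claim that $Y$ is the space $W$ of Step 1. Given $(\xi,s)$, put $v=s|_D$. It lies in $F_2|_D$ because $s_1|_D=0$, and $\Phi_2v=0$.

Conversely, let $v\in H^0(F_2|_D)$. Choose a local equation $t$ of $D$ and a local lift $\tilde v$. Let $F\subset\mathcal O(D)\oplus F_2(D)$ be locally generated by $F_2$ and $t^{-1}(1,-\tilde v)$, and put $s=(1,0)$. Then $F$ is an extension of $\mathcal O(D)$ by $F_2$, and $s|_D=v$. The only possible Higgs field extending $\Phi_2$ and killing $s$ is $0\oplus\Phi_2$. It preserves $F$ exactly when $\Phi_2v=0$. The two constructions are inverse to each other and work in families, which proves the claim.

By Lemma 6, the group (8) is therefore
$$H^{i-2kr}(\mathrm{Sym}^kX\times\mathcal H_{r,\delta-k};\mathcal L),$$
where $\mathcal L$ is pulled back by $(D,G)\mapsto\mathcal O(D)\oplus G$. For $k\ge2$ it vanishes, because $i<b\le4r$. For $k=1$ it vanishes when $i<2r$. When $i=2r<b$ it equals $\mathcal L^\Gamma$, because the direct sum map is surjective on $\pi_1$.

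So the only type that can contribute has $m_1=k=1$. This type exists exactly when $\delta<m$, and its members have $\mu_{\min}=(\delta-1)/r$. It therefore exists and lies outside $U$ exactly when $U$ is special. Apply (7) and (C5). ∎

### Step 3: rank $n$

If $n_1,n_2\ge2$, then $r\geq 2$ and
$$2\kappa n_1n_2\ge4\kappa(n-2)=2\kappa m+2\kappa(r-1)\ge2\kappa m+b.$$
So $H^i_\tau=0$ for $i<2\kappa m+b$, by Corollary 4.

Otherwise exactly one $E_j$ is a line bundle. Use it and $F=E_1\otimes E_2^*$ as coordinates on $\mathcal Z_\tau$, and put $\delta=\deg F>0$. Then $\mathcal Z_\tau=\mathcal H_{1,d_j}\times U$ and $V_\tau=\mathcal H_{1,d_j}\times V|_U$, as follows.

* If $n_1=1$, then $U$ is the semistable locus. The degree $\delta=nd_1-d$ runs over the positive integers congruent to $-d$ modulo $n$.
* If $n_2=1$, then $U$ is the locus $\mu_{\min}>0$. The degree $\delta=d-nd_2$ runs over the positive integers congruent to $d$ modulo $n$.

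In the first family, a special $U$ occurs once if $d\not\equiv0,1\pmod n$, and otherwise never. In the second family it occurs once if $d\equiv1$, and otherwise never. So if $n\nmid d$, exactly one type $\tau_0$ is special.

The local system extends to $\mathcal H_{1,d_j}\times\mathcal H_{m,\delta}$ by the direct sum map, and $\pi_1\mathcal H_{m,\delta}$ maps isomorphically to $\pi_1\mathcal H$. Apply Corollary 4, (C3), Lemma 7 and the Serre spectral sequence over $\mathcal H_{1,d_j}$. We obtain:

* For non-special types, $H^i_\tau=0$ when $i<2\kappa m+b$.
* For the special type, $H^i_{\tau_0}=0$ when $i<2\kappa m+2r=N$.
* If $b=2r+2$, then $\dim H^N_{\tau_0}\le\dim\mathcal L^\Gamma$. Equality holds for constant $\mathcal L$, by the Künneth formula.

The number $2\kappa m+b$ equals $N$ if $(n,g)=(4,2)$, and $N+2$ otherwise. Both parts of Theorem 5 now follow from (C5). ∎

## 5. The strictly semistable locus

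Assume $\gcd(n,d)>1$, and put
$$a_0=n/\gcd(n,d),\qquad N'=2\kappa a_0(n-a_0)-2 .$$

**Proposition 8.** *For every local system $\mathcal L$ and $i<N'$, we have $H^i(\mathcal H^{ss},\mathcal H^s;\mathcal L)=0$.*

*Proof.* Put $\Delta=\kappa n^2+1$, and define the codimension of a substack $Z$ to be $\Delta-\dim Z$. Let $\mathcal H^{\rm sim}\subset\mathcal H^{ss}$ be the open substack of objects with only scalar endomorphisms. It is smooth of dimension $\Delta$, because the trace-free obstruction space vanishes by (1).

*Dimension estimates.* We count filtrations, in the manner of Crawley-Boevey [C]. Consider Jordan–Hölder filtrations with factors $S_1,\dots,S_t$, where $t\ge2$. Fix the ranks $a_i$ and the pattern of isomorphisms among the factors. Put $\epsilon_{ij}=1$ if $S_i\cong S_j$, and $\epsilon_{ij}=0$ otherwise.

Let the isomorphism classes $\alpha$ have ranks $a_\alpha$ and multiplicities $e_\alpha$. The stack of tuples of factors has dimension $\sum_\alpha(\kappa a_\alpha^2+2)-t$. By (1), the extension that adds $S_j$ contributes at most $\sum_{i<j}(\kappa a_ia_j+\epsilon_{ij})$. So the corresponding locus in $\mathcal H^{ss}$ has codimension at least
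$$\sum_{i<j}(\kappa a_ia_j-\epsilon_{ij})+1-t+\sum_\alpha(e_\alpha-1)(\kappa a_\alpha^2+2).\tag{9}$$
Each term of the first sum is at least $1$.

Single out one factor, of rank $a$ and multiplicity $e$. There are at least $t-2$ pairs not involving it. So (9) is at least
$$\kappa a(n-a)-(e-1)-1+(e-1)(\kappa a^2+2)\ \ge\ \kappa a(n-a)-1.$$
Since $a_0\le a\le n-a_0$, we obtain
$$\operatorname{codim}(\mathcal H^{ss}\smallsetminus\mathcal H^s)\ge N'/2.\tag{10}$$
In particular, in every rank the semistable stack has the same dimension as the stable one.

If $e\ge2$, single out two isomorphic factors instead. There are at least $t-3$ pairs involving neither. So (9) is at least
$$\kappa\big(2a(n-a)-a^2\big)-(2e-3)-2+(e-1)(\kappa a^2+2)\ \ge\ 2\kappa a(n-a)-1 .$$
Direct sums of semistable objects of ranks $a$ and $n-a$ also have codimension at least $2\kappa a(n-a)-1$.

An indecomposable object outside $\mathcal H^{\rm sim}$ has a non-zero endomorphism of square zero, and hence a repeated Jordan–Hölder factor. Therefore
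$$\operatorname{codim}(\mathcal H^{ss}\smallsetminus\mathcal H^{\rm sim})\ge N'+1.\tag{11}$$

*Vanishing.* Smoothness and (10) give $H^i(\mathcal H^{\rm sim},\mathcal H^s;\mathcal L)=0$ for $i<N'$.

Locally over $\mathrm{Bun}_{n,d}$, the stack $\mathcal H$ is $H^0(K)\times\ker(C^0\to C^1)$. Here $C^\bullet$ is a complex of vector bundles computing $H^*(\mathrm{End}_0E\otimes K)$, so $\operatorname{rk}C^0-\operatorname{rk}C^1=(n^2-1)(g-1)$. Thus $\mathcal H$ is locally cut out by $k=\operatorname{rk}C^1$ equations in a smooth stack of dimension $\Delta+k$.

Restriction to the zero set of one function lowers perverse degree by at most one, because extension by zero along an affine open immersion is perverse exact [BBD, §4.1]. Hence $\mathcal L[\Delta]\in{}^pD^{\ge0}$. It follows that the cohomology of $\mathcal L$ with supports in a closed substack $Z$ vanishes below degree $\Delta-\dim Z$.

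By (11), $H^i(\mathcal H^{ss},\mathcal H^{\rm sim};\mathcal L)=0$ for $i\le N'$. The exact sequence of the triple finishes the proof. ∎

The next argument is a localized form of Mumford's construction of relations. Hausel [H2] used the same complex for Higgs bundles.

**Proposition 9.** *If $n\ge3$ and $n\mid d$, then $H^{N'}(\mathcal H^{ss},\mathcal H^s;\mathbb F_\ell)\ne0$ for all large $\ell$.*

*Proof.* We may take $d=0$. Let $J=\mathrm{Pic}^0(X)\times H^0(K)$, which has dimension $\kappa+2$ and carries a universal Higgs line bundle $L$. Let $C^0\to C^1\to C^2$ compute $\mathrm{Ext}^*(L,E)$ on $\mathcal H^{ss}\times J$.

Let $Z$ be the closed locus where $\mathrm{Hom}(L,E)$ or $\mathrm{Hom}(E,L)$ is non-zero. It is proper over $\mathcal H^{ss}$, because the Higgs field of $L$ is a root of the characteristic polynomial of that of $E$. It has finite fibres, because $L$ is a Jordan–Hölder factor of $E$. Its image misses $\mathcal H^s$.

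Off $Z$, the complex is quasi-isomorphic to a vector bundle of rank $\kappa n$ in degree one. So $c_{\kappa n+1}(C^1-C^0-C^2)$ lifts to an integral class with supports in $Z$. Integrating over $J$ gives a class
$$\eta\in H^{2(\kappa n+1)-2(\kappa+2)}(\mathcal H^{ss},\mathcal H^s;\mathbb Z)=H^{N'}(\mathcal H^{ss},\mathcal H^s;\mathbb Z).$$

Restrict to the smooth open substack $O\subset\mathcal H^{\rm sim}$ on which $\mathrm{Hom}(E,L)=0$ for all $L\in J$. It contains the non-split extensions $0\to L\to E\to F\to0$ with $F$ stable of rank $n-1\ge2$. So $Z|_O$ is non-empty.

Over $O$, the map $C^1\to C^2$ is surjective, and $Z$ is the locus where $C^0\to\ker(C^1\to C^2)$ is not injective. By (10), its codimension is at least $N'/2+\kappa+2=\kappa n+1$. This is the expected codimension. By the Thom–Porteous formula [F, §14.4], the localized Chern class is a positive cycle with support $Z|_O$.

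Hence $\eta|_O$ is a non-zero effective combination of top-dimensional components of $O\smallsetminus\mathcal H^s$. These components form a basis of $H^{N'}(O,\mathcal H^s)$, with integral or $\mathbb F_\ell$ coefficients. So $\eta$ is non-zero modulo all large primes. ∎

## 6. Proof of the Main Theorem

### Cohomology

If $n\mid d$, then $c=N'$ and $c+1<N$.

If $1<\gcd(n,d)<n$, then $n$ is composite and $2\le a_0\le n/2$. Hence
$$N'-N\ge2\kappa(n-3)-2(n-1)>0,$$
since the case $(n,g)=(4,2)$ has been excluded.

If $\gcd(n,d)=1$, then $\mathcal H^s=\mathcal H^{ss}$.

Theorem 5 and Proposition 8 therefore give, for all local systems on $\mathcal H$,
$$H^i(\mathcal H,\mathcal H^s;\mathcal L)=0\quad\text{for } i<c,\tag{12}$$
$$H^c(\mathcal H,\mathcal H^s;\mathcal L)\cong\begin{cases}H^N(\mathcal H,\mathcal H^{ss};\mathcal L)&n\nmid d,\\ H^{N'}(\mathcal H^{ss},\mathcal H^s;\mathcal L)&n\mid d.\end{cases}\tag{13}$$

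### Fundamental group and finite generation

By (12), the smooth stack $\mathcal H^s$ is connected. The Higgs bundles whose underlying bundle is stable form a dense open substack, which is a vector bundle over $\mathrm{Bun}^s$. So $\pi_1\mathrm{Bun}^s\to\pi_1\mathcal H^s$ is surjective.

The complement of $\mathrm{Bun}^s$ in the smooth stack $\mathrm{Bun}$ has codimension at least two, unless $n=g=2$ and $d$ is even. That case is excluded. Thus $\pi_1\mathrm{Bun}^s\to\pi_1\mathcal H$ is an isomorphism, and so is $\pi_1\mathcal H^s\to\pi_1\mathcal H=\Gamma$.

The maps $\mathcal H^s\to\mathcal H\simeq B\mathcal G$ and $\theta$ have the same homotopy fibre, namely the space of stable Higgs structures on a fixed smooth bundle. So they have the same relative homotopy groups, which we denote by $\Pi_j$.

The determinant $\mathcal M^s\to\mathrm{Pic}^d(X)$ is a fibre bundle over a torus and induces an isomorphism on $\pi_1$. Its fibre is thus a simply connected algebraic variety with the same higher homotopy groups as $\mathcal M^s$. These groups are finitely generated, by Serre's theorem. The homotopy groups of $B\bar{\mathcal G}$ are also finitely generated. Hence each $\Pi_j$ with $j\ge2$ is a finitely generated abelian group.

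### Part (a)

Let $j\geq 2$, and suppose that $\Pi_i=0$ for $i<j$. The relative Hurewicz theorem on universal covers gives
$$H^j(\mathcal H,\mathcal H^s;\mathcal L)=\mathrm{Hom}_\Gamma(\Pi_j,\mathcal L).\tag{14}$$
If $\Pi_j\ne0$, choose $\ell$ with $\mathcal L=\Pi_j/\ell\Pi_j\ne0$. Then (14) is non-zero, so $j\ge c$ by (12). Thus $\theta$ is $(c-1)$-connected.

We have $c\ge6$ in all cases. The listed groups follow from the values $\pi_0\bar{\mathcal G}=\mathbb Z^{2g}$, $\pi_1\bar{\mathcal G}=\mathbb Z\oplus\mathbb Z/\gcd(n,d)$, and $\pi_i\bar{\mathcal G}=\pi_i\mathcal G$ for $i\ge2$ [DU].

### Part (b)

We show that $\Pi_c$ is infinite. By (13) and (14), it suffices that the right side of (13) be non-zero for $\mathcal L=\mathbb F_\ell$ and all large $\ell$.

* For $n\ge3$ and $n\mid d$, this is Proposition 9.
* For $n\ge3$, $n\nmid d$ and $(n,g)\ne(4,2)$, this is Theorem 5(2).

Two cases remain. For $n=2$ and $d$ odd, we compute the rank of $\Pi_c$ in part (c). For $(n,g)=(4,2)$ and $d$ odd, the tautological relation in degree $c$ from [SZ, §0.4] shows that $\theta^*$ is not injective on $H^c(-;\mathbb Q)$. So $\Pi_c\otimes\mathbb Q\neq0$ in that case too.

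Now let $n\nmid d$, so that $c-1>2n$. The rational homotopy of $B\mathcal G=\mathrm{Map}_d(X,B\mathrm U(n))$ vanishes above degree $2n$ [AB, §2]. Consider the exact sequence
$$\pi_{c-1}(\mathcal G)\to\Pi_c\to\pi_{c-1}(\mathcal M^s)\to\pi_{c-2}(\mathcal G)\to0.\tag{15}$$
Both gauge group terms are finite. So $\pi_{c-1}(\mathcal M^s)$ has the same rank as $\Pi_c$, and is infinite.

### Part (c)

Given $\ell$, choose a finite quotient $\bar\Gamma$ of $\Gamma$ through which both the action on $\Pi_c/\ell\Pi_c$ and the map $\Gamma\to\Gamma/2\Gamma$ factor. Take $\mathcal L=\mathbb F_\ell[\bar\Gamma]$. Then (13) and (14) give
$$\dim\Pi_c/\ell\Pi_c=\dim H^N(\mathcal H,\mathcal H^{ss};\mathcal L).\tag{16}$$

Let $n\ge3$ and $(n,g)\ne(4,2)$. By Theorem 5(2), the dimension (16) is at most $1$ for every $\ell$. Since $\Pi_c$ is infinite and finitely generated, $\Pi_c\cong\mathbb Z$. The first map in (15) is then zero, which gives the stated exact sequence.

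Let $n=2$ and $d$ be odd. By (4) and (C5), only the type with $\delta=1$ contributes to (16). In (3), the fundamental group of the factor $\mathcal H_{1,d_2}$ has image $2\Gamma$, and $\mathcal L^{2\Gamma}\cong\mathbb F_\ell[\Gamma/2\Gamma]$. The pair $(\mathcal H_{1,1},X)$ is $1$-connected, so its $H^2$ is left exact in the coefficients. Therefore the cohomology group in (16) is
$$H^2(\mathcal H_{1,1},X;\mathbb F_\ell[\Gamma/2\Gamma])=H^2(J'\times B\mathbb C^*,X';\mathbb F_\ell).$$
Here $J'\to\mathrm{Pic}^1(X)$ and $X'\to X$ are the connected covers with group $\Gamma/2\Gamma$.

For large $\ell$, restriction from $J'\times B\mathbb C^*$ to $X'$ is injective on $H^1$ and surjective on $H^2$. Since $b_1(X')=2^{2g}(2g-2)+2$, the dimension is
$$\big(b_1(X')-2g\big)+\left(\tbinom{2g}2+1-1\right)=(2^{2g}-1)(2g-2)+\tbinom{2g}2 .$$
This is the rank of $\Pi_c$, and by (15) it is the rank of $\pi_{4g-3}(\mathcal M^s)$. ∎
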